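\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=23mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}}
\def\bF{\mathbb{F}}

\title{Point-variety incidences via a greedy partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milojevi\'c, Sudakov and Tomon proved that, over any field, $m$ points and $n$ varieties of dimension $d$ and degree at most $\Delta$ form $O_{d,\Delta,s}(m^{\frac{d}{d+1}}n+m)$ incidences, provided that no $s$ of the points lie on $s$ of the varieties. We give a half-page proof of this theorem whose only tool is B\'ezout's inequality. For $m\geq s^{d+1}$, it yields the explicit bound
\[2\Delta\, m^{\frac{d}{d+1}}n+(s-1)m.\]
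The same argument recovers their upper bound for Zarankiewicz's problem in algebraic graphs.
\end{abstract}

\section{Introduction}

Over the reals, incidence bounds are usually proved by cutting space into cells. Milojevi\'c, Sudakov and Tomon \cite{MST,MST2} obtained sharp bounds over arbitrary fields, where such cells are unavailable, by turning to induced Tur\'an problems and VC-dimension. In this note, we show that their point-variety theorem follows from a greedy partition of the point set and a direct count.

\subsection{Point-variety incidences}

Let $\bF$ be a field, and let $\cP$ and $\cV$ be finite sets of points and varieties in $\bF^D$. We write $I(\cP,\cV)$ for the number of pairs $(x,V)\in\cP\times\cV$ with $x\in V$. These pairs are the edges of the bipartite \emph{incidence graph} $G(\cP,\cV)$.

If $|\cP|=m$, $|\cV|=n$ and the incidence graph is $K_{s,s}$-free, the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} gives $I(\cP,\cV)=O_s(m^{1-1/s}n+m)$. The main result of \cite{MST} is that the exponent can be made independent of $s$.

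\begin{theorem}[Theorem 1.1 in \cite{MST}]\label{thm:MST}
Suppose that $\cP$ consists of $m$ points of $\bF^D$, that $\cV$ consists of $n$ varieties of dimension $d$ and degree at most $\Delta$, and that $G(\cP,\cV)$ is $K_{s,s}$-free. Then
\[I(\cP,\cV)=O_{d,\Delta,s}\big(m^{\frac{d}{d+1}}n+m\big).\]
\end{theorem}

This is tight over suitable finite fields when $s$ and $\Delta$ are large \cite[Theorem 1.2]{MST}. Stronger planar bounds in zero or large characteristic were found recently by Lewko \cite{Lewko} for lines, and by Le Quang-Ham \cite{Le} for two-parameter families of curves.

We know of two earlier proofs of Theorem~\ref{thm:MST}. Both appear in \cite{MST} and again in \cite{MST2}. The first builds a bipartite graph that cannot be induced in $G(\cP,\cV)$, and then finds this graph in every denser $K_{s,s}$-free host, using dependent random choice and embedding results from \cite{HMST}. The second, whose constant also depends on $D$, bounds a shatter function by combining the zero-pattern argument of \cite{RBG} with estimates for Hilbert functions. It then applies a theorem of Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ}, which rests on Haussler's packing lemma. Keller and Smorodinsky \cite{KS} gave a short derivation of this last theorem from $\varepsilon$-$t$-nets, at the price of a larger additive term.

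Our proof needs none of these tools, and it gives the following more precise statement.

\begin{theorem}\label{thm:main}
Suppose that $\cP$ consists of $m$ points of $\bF^D$, that $\cV$ consists of $n$ varieties of dimension at most $d$ and degree at most $\Delta$, and that $G(\cP,\cV)$ is $K_{s,s}$-free. If $m\geq s^{d+1}$, then
\[I(\cP,\cV)\leq 2\Delta\, m^{\frac{d}{d+1}}n+(s-1)m.\]
\end{theorem}

If $m<s^{d+1}$, then trivially $I(\cP,\cV)\leq mn\leq s\,m^{\frac{d}{d+1}}n$. Hence Theorem~\ref{thm:MST} follows for all $m$ and $n$, with implied constant $\max\{2\Delta,s\}$. In comparison, the forbidden graph in the first proof of \cite{MST} has more than $2^{\Delta^d}$ vertices when $d\geq2$, and the resulting constant is at least exponential in its size. Note also that the leading coefficient in Theorem~\ref{thm:main} involves neither $s$ nor $d$.

The idea is to take a variety of the smallest possible dimension that carries too many points of $\cP$, remove these points, and repeat. By minimality, any variety contains either all of a removed set or a small fraction of it. The first case is rare, because there is no $K_{s,s}$.

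Several ingredients have precedents. Repeatedly extracting an extremal dense piece is the procedure behind the spread approximations of Kupavskii and Zakharov \cite{KZ}. The resulting all-or-little property is akin to that of the $\varepsilon$-good sets of Malliaris and Shelah \cite{MS}. Walsh \cite{Walsh} measures concentration on a variety relative to its degree, as we do. Finally, it is a standard step in real incidence geometry that a variety either has few points of $\cP$ or lies in few members of $\cV$, while the other members cut it in lower dimension; see \cite{FPSSZ,LSZ}. Such a descent by B\'ezout's inequality also underlies the forbidden graph of \cite{MST}.

\subsection{Algebraic graphs}

Following \cite{MST}, call a bipartite graph with parts $\cP\subseteq\bF^{D_1}$ and $\cQ\subseteq\bF^{D_2}$ \emph{algebraic of description complexity $t$} if there are polynomials $f_1,\dots,f_t$ of degree at most $t$ such that the adjacency of $x\in\cP$ and $y\in\cQ$ is determined by the set $\{j:f_j(x,y)=0\}$. Our partition also gives an explicit form of the upper bound proved in \cite[Section 4]{MST}.

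\begin{theorem}\label{thm:algebraic}
Let $G$ be a $K_{s,s}$-free algebraic graph of description complexity $t$, with parts $\cP\subseteq\bF^{D_1}$ of size $m$ and $\cQ\subseteq\bF^{D_2}$ of size $n$. Then
\[e(G)\leq 4st^2\,m^{1-1/D_1}n+sm.\]
\end{theorem}

\noindent
\textbf{Organization.} Section~\ref{sec:prelim} lists the facts about varieties that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:incidences}, and Theorem~\ref{thm:algebraic} in Section~\ref{sec:algebraic}.

\section{Preliminaries from algebraic geometry}\label{sec:prelim}

As in \cite{MST}, a \emph{variety} is a nonempty irreducible algebraic set over the algebraic closure of $\bF$, and its dimension and degree are those of its projective closure. Enlarging the field does not change any of our graphs, so from now on we assume that $\bF$ is algebraically closed.

We use the following basic facts, see \cite[Chapter I]{Hartshorne}. Every algebraic set is the union of finitely many varieties, its \emph{components}. The degree of a variety is a positive integer, and a variety of dimension $0$ is a single point. If $W\subsetneq Z$ are varieties, then $\dim W<\dim Z$. The only further input is the classical inequality below, see \cite[Theorem 1]{Heintz} or \cite[Example 8.4.2]{Fulton}.

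\begin{theorem}[B\'ezout's inequality]\label{thm:bezout}
If $Z,V\subseteq\bF^D$ are varieties and $W_1,\dots,W_h$ are the components of $Z\cap V$, then $\sum_{j=1}^h\deg(W_j)\leq\deg(Z)\deg(V)$.
\end{theorem}

\section{Point-variety incidences}\label{sec:incidences}

In this section, we first construct the partition, which does not depend on $\cV$. We then prove Theorem~\ref{thm:main} by counting the incidences of each part.

\begin{lemma}\label{lemma:partition}
Let $r\geq1$ be a real number. Every finite set $\cP\subseteq\bF^D$ can be partitioned into a possibly empty set $\cP_0$ and sets $\cP_1,\dots,\cP_\ell$ of size greater than $r$, where $\ell\geq 0$, so that every variety $V$ satisfies the following.
\begin{itemize}
\item[(i)] $|\cP_0\cap V|\leq\deg(V)\,r^{\dim V}$.
\item[(ii)] For each $i\geq1$, either $\cP_i\subseteq V$ or $|\cP_i\cap V|\leq\deg(V)\,|\cP_i|/r$.
\end{itemize}
\end{lemma}

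\begin{proof}
We use induction on $|\cP|$. Call a variety $Z$ \emph{heavy} if $|\cP\cap Z|>\deg(Z)\,r^{\dim Z}$. If no variety is heavy, take $\cP_0=\cP$ and $\ell=0$.

Otherwise, let $Z$ be a heavy variety of the smallest dimension $k$, and put $\cP_1=\cP\cap Z$. A single point is not heavy, so $k\geq1$ and $|\cP_1|>r$. If a variety $V$ does not contain $\cP_1$, then it does not contain $Z$. The components $W_j$ of $Z\cap V$ then have dimension at most $k-1$, so none of them is heavy. By B\'ezout's inequality and the heaviness of $Z$,
\[|\cP_1\cap V|\leq\sum_j|\cP\cap W_j|\leq\sum_j\deg(W_j)\,r^{k-1}\leq\deg(V)\deg(Z)\,r^{k-1}<\frac{\deg(V)\,|\cP_1|}{r}.\]
Thus $\cP_1$ satisfies (ii). The other parts come from the induction hypothesis for $\cP\setminus\cP_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lemma:partition} with $r=m^{\frac1{d+1}}\geq s$. By (i), we have $I(\cP_0,\cV)\leq\Delta r^dn$. For $i\geq1$, the set $\cP_i$ has more than $s$ points, so at most $s-1$ members of $\cV$ contain it, as there is no $K_{s,s}$. By (ii), every other member contains at most $\Delta|\cP_i|/r$ of its points. Therefore
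\[I(\cP,\cV)\leq\Delta r^dn+\sum_{i=1}^{\ell}\Big(s-1+\frac{\Delta n}{r}\Big)|\cP_i|\leq\Delta r^dn+\frac{\Delta mn}{r}+(s-1)m.\]
Since $r^d=m/r=m^{\frac{d}{d+1}}$, this is the claimed bound.
\end{proof}

\section{Zarankiewicz's problem for algebraic graphs}\label{sec:algebraic}

In an algebraic graph, a neighbourhood may cover almost all of a part without containing it. This requires only a small change in the count.

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
We may assume that $m\geq 1$. Apply Lemma~\ref{lemma:partition} to $\cP$ with $r=m^{1/D_1}$. Put $a_0=t^2m/r$, and $a_i=t^2|\cP_i|/r$ for $i\geq1$. Then every $a_i$ is at least $1$, and $\sum_{i=0}^{\ell}a_i\leq2t^2m/r$.

The zero set of a nonzero polynomial of degree at most $t$ on $\bF^{D_1}$ is a union of varieties of dimension $D_1-1$ whose degrees sum to at most $t$. Apply (i) and (ii) to these varieties, noting that $r^{D_1-1}=m/r$. We find that, for every $i\geq0$, any polynomial of degree at most $t$ vanishes either on all of $\cP_i$ or on at most $a_i/t$ of its points. Hence, for fixed $y\in\cQ$, the set $\{j:f_j(x,y)=0\}$ is the same for all but at most $a_i$ points $x\in\cP_i$. So $y$ has at most $a_i$ neighbours or at most $a_i$ non-neighbours in $\cP_i$.

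If fewer than $s$ vertices $y$ are of the second kind, then $\cP_i$ meets at most $a_in+s|\cP_i|$ edges. Otherwise, some $s$ vertices have at least $|\cP_i|-sa_i$ common neighbours. This forces $|\cP_i|<sa_i+s\leq2sa_i$, so $\cP_i$ meets at most $2sa_in$ edges. Summing over the parts gives
\[e(G)\leq\sum_{i=0}^{\ell}\big(2sa_in+s|\cP_i|\big)\leq4st^2\,m^{1-1/D_1}n+sm.\qedhere\]
\end{proof}

\end{document}
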